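\documentclass{amsart}
\usepackage[mathcal]{eucal}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PSL}{\mathrm{PSL}_n(\R)}
\newcommand{\PGL}{\mathrm{PGL}_n(\R)}
\newcommand{\GL}{\mathrm{GL}_n}
\newcommand{\Hit}{\mathrm{Hit}_n}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\Right}{\mathrm{right}}
\newcommand{\Left}{\mathrm{left}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\title{Parametrizing Hitchin components without gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bonahon and Dreyer that the triangle and shear invariants attached to a finite maximal geodesic lamination are real analytic coordinates on the Hitchin component of a closed surface, with values in an explicit convex polytope. We never have to build a representation with prescribed invariants. Instead, we check that a representation which is already known to be Hitchin can be recovered from its invariants by linear algebra. A dimension count then shows that every point of the polytope is attained.
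\end{abstract}

\maketitle

Let $S$ be a closed connected oriented surface of genus $g>1$, and let $n\geq2$. Composing the holonomy of a hyperbolic metric on $S$ with the irreducible representation $\mathrm{PSL}_2(\R)\to\PSL$ gives a point of $\Hom(\pi_1(S),\PSL)$. The connected component $\mathcal H$ of this point consists of the \emph{Hitchin representations}, and its quotient by conjugation
$$
\Hit(S)=\mathcal H/\PSL
$$
is the \emph{Hitchin component}.

For $n=2$ this is the Teichm\"uller space of $S$, on which every maximal geodesic lamination defines shear coordinates \cite{Thu, Bon}. For all $n$, N.~Hitchin \cite{Hit} showed with Higgs bundles that $\Hit(S)$ is a cell. Geometric coordinates for $n=3$ come from the work of W.~Goldman and S.~Choi on convex projective structures \cite{Gol2, ChG}. In higher rank, F.~Labourie \cite{Lab} attached an equivariant curve of flags to each Hitchin representation, and V.~Fock and A.~Goncharov \cite{FoG} established the positivity of this curve and introduced coordinates for surfaces with punctures.

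F.~Bonahon and G.~Dreyer \cite{BD1} used these ideas to find coordinates for closed surfaces. Fix a maximal geodesic lamination $\lambda\subset S$ with finitely many leaves. A Hitchin representation then has $\frac12(n-1)(n-2)$ \emph{triangle invariants} for each component of $S-\lambda$, and $n-1$ \emph{shear invariants} for each leaf. Every closed leaf imposes $n-1$ linear equalities and $n-1$ strict linear inequalities on these numbers. Let $\mathcal P$ be the set of solutions; precise definitions are in \S\ref{sect:Invariants} and \S\ref{sect:Relations}.

\begin{thm}[Bonahon--Dreyer]
\label{thm:Main}
The set $\mathcal P$ is the interior of a convex polytope of dimension $2(g-1)(n^2-1)$, and the triangle and shear invariants define a real analytic diffeomorphism $\Phi\colon\Hit(S)\to\mathcal P$.
\end{thm}

The proof in \cite{BD1} starts from a point of $\mathcal P$. It realizes each triangle by a triple of flags, using the classification of such triples in \cite{FoG}, and glues these triples together, first along the infinite leaves and then along the closed ones. It then shows that the result is equivariant under a representation, that this representation is Hitchin, and that its flag curve extends the flags that were constructed. The version for arbitrary laminations in \cite{BD2} requires, in addition, estimates on infinite products of matrices.

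The purpose of this article is to show that the whole construction can be skipped. An analytic map between connected manifolds of equal dimension is a diffeomorphism as soon as it has an analytic left inverse, and it is enough for this left inverse to take its values in an ambient space in which the source is closed (Lemma~\ref{lem:Criterion}). So we only need to count dimensions, and to express the matrices of a \emph{given} Hitchin representation by formulas in its invariants. We never check that these formulas define a homomorphism at the other points of $\mathcal P$. There is one computation with flags, Lemma~\ref{lem:Triangle}, and it yields both these formulas and the relations satisfied by the invariants.

We rely on two outside results. One is the existence and positivity of the flag curve, without which $\Phi$ is not defined. The other is Goldman's computation of the rank of the surface group relation \cite{Gol1}. No statement of \cite{BD1} is assumed, and neither is the classification of flag triples.

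Several ingredients have earlier sources. Projective bases attached to flag triples, and the triangular matrices relating them, come from \cite[\S9]{FoG}; we compute these matrices by the standard recursion that recovers a matrix from its initial minors \cite{FoZ}. The length formula of \S\ref{subsect:Lengths} and the diagonalization of the holonomy of closed leaves are in \cite{BD1}. The independence of the closed leaf equalities is asserted there with the direct argument omitted, and related dimension counts appear in \cite{Zha, BD2}. Our auxiliary twist parameters are modeled on the shears defined by slithering in \cite{BD2}; see \cite{SWZ} for another modification of the closed leaf invariants. Open-and-closed arguments are classical in this subject, for instance in \cite{Bon}, and formulas for the holonomy are used in \cite{MMMZ} to prove injectivity and regularity of coordinates. What we add is the observation that such formulas, together with the short Lemma~\ref{lem:Independent}, already imply surjectivity.

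\section{Flags and projective bases}
\label{sect:Flags}

\subsection{Triple ratios and double ratios}

A \emph{flag} $E$ in $\R^n$ is an increasing sequence of subspaces $E^{(a)}$ with $\dim E^{(a)}=a$, for $0\leq a\leq n$. Given flags $E$, $F$, $G$, choose generators $e^{(a)}$, $f^{(b)}$, $g^{(c)}$ for the top exterior powers of $E^{(a)}$, $F^{(b)}$, $G^{(c)}$. For $a+b+c=n$, set
$$
\Delta_{a,b,c}=e^{(a)}\wedge f^{(b)}\wedge g^{(c)}\in\Lambda^n(\R^n)\cong\R.
$$
The triple $(E,F,G)$ is \emph{generic} if none of these numbers is zero. Its \emph{triple ratios} are then defined, for $a,b,c\geq1$ with $a+b+c=n$, by
\begin{equation}
\label{eq:Triple}
T_{abc}(E,F,G)=
\frac{\Delta_{a+1,b,c-1}}{\Delta_{a+1,b-1,c}}\cdot
\frac{\Delta_{a-1,b+1,c}}{\Delta_{a-1,b,c+1}}\cdot
\frac{\Delta_{a,b-1,c+1}}{\Delta_{a,b+1,c-1}}.
\end{equation}
They do not depend on the choices made, and the formula shows that
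\begin{equation}
\label{eq:Symmetry}
T_{abc}(E,F,G)=T_{bca}(F,G,E)=T_{bac}(F,E,G)^{-1}.
\end{equation}

Suppose that $(E,F,G)$ and $(E,F,G')$ are generic. Take a basis of $\R^n$ whose $a$--th vector spans the line $E^{(a)}\cap F^{(n-a+1)}$, and let $(w_a)$ and $(w'_a)$ be the coordinates of generators of $G^{(1)}$ and $G'^{(1)}$. These coordinates are all non-zero by genericity. For $1\leq a\leq n-1$, the \emph{double ratio} is
\begin{equation}
\label{eq:Double}
D_a(E,F,G,G')=-\frac{w_{a+1}}{w_a}\,\frac{w'_a}{w'_{a+1}}.
\end{equation}
This is the double ratio of \cite{BD1}, written in coordinates. Note that $D_a(F,E,G',G)=D_{n-a}(E,F,G,G')$. Triple and double ratios are invariant under $\PGL$.

\subsection{Changes of basis}

A \emph{projective basis} is a basis of $\R^n$ up to a common scalar factor. We identify it with the element of $\PGL$ that has these vectors as columns, so that $B^{-1}B'$ expresses $B'$ in the basis $B$. A generic triple determines a unique projective basis $B(E,F,G)=(e_1,\dots,e_n)$ such that
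$$
e_a\in E^{(a)}\cap F^{(n-a+1)}\quad\text{and}\quad e_1+\dots+e_n\in G^{(1)}.
$$
The basis $B(F,E,G)$ consists of the same vectors in reverse order. By \eqref{eq:Double},
\begin{equation}
\label{eq:Diagonal}
B(E,F,G)^{-1}B(E,F,G')=\diag(t_1,\dots,t_n),\quad
\frac{t_a}{t_{a+1}}=-D_a(E,F,G,G').
\end{equation}
It remains to exchange $F$ and $G$. For an upper triangular $M\in\PGL$, write
$$
r_a(M)=\log\bigl|M_{aa}/M_{a+1,a+1}\bigr|,\qquad 1\leq a\leq n-1,
$$
so that $r_a(MM')=r_a(M)+r_a(M')$.

\begin{lem}
\label{lem:Triangle}
The element $B(E,F,G)^{-1}B(E,G,F)$ is represented by an upper triangular matrix $M$ whose entries are Laurent polynomials in the $T_{abc}(E,F,G)$, the same for all generic triples. Its diagonal entries are Laurent monomials, and
$$
r_a(M^{-1})=\sum_{b+c=n-a}\log|T_{abc}(E,F,G)|.
$$
\end{lem}

\begin{proof}
Let $(e_1,\dots,e_n)$ represent $B(E,F,G)$. Let $u_j=\sum_{i\leq j}u_{ij}e_i$ be the generator of $E^{(j)}\cap G^{(n-j+1)}$ with $u_{jj}=1$. In particular $u_n=e_1+\dots+e_n$. Take
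$$
e^{(a)}=e_1\wedge\dots\wedge e_a,\quad
f^{(b)}=e_{n-b+1}\wedge\dots\wedge e_n,\quad
g^{(c)}=u_{n-c+1}\wedge\dots\wedge u_n,
$$
and identify $e^{(n)}$ with $1$. Up to a sign depending only on the indices, $\Delta_{a,b,c}$ is the minor of $U=(u_{ij})$ on the rows $a+1,\dots,a+c$ and the last $c$ columns. Hence
\begin{equation}
\label{eq:Boundary}
\Delta_{a,b,c}=\pm1\quad\text{if $c\leq1$ or $b=0$.}
\end{equation}

Equation \eqref{eq:Triple} expresses $\Delta_{a-1,b,c+1}$ as a Laurent monomial in $T_{abc}$, in $\Delta_{a,b-1,c+1}$, and in minors of size at most $c$. By induction on the third index and then on the second, every $\Delta_{a,b,c}$ is a Laurent monomial in the triple ratios, with coefficient $\pm1$.

For $i<j$, the entry $u_{ij}$ is the upper left corner of the minor $\Delta_{i-1,\,j-i,\,n-j+1}$, and its cofactor there is $\pm\Delta_{i,\,j-i,\,n-j}$, a monomial. All other entries $u_{i'j'}$ of this minor have $i'+j'>i+j$. Solving for $u_{ij}$, we see by descending induction on $i+j$ that every $u_{ij}$ is a Laurent polynomial.

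Now $B(E,G,F)=(d_1u_1,\dots,d_nu_n)$, where $\sum d_au_a=e_n=f^{(1)}$. Wedging this equation with $e^{(a-1)}$ and $g^{(n-a)}$ gives $d_a=\Delta_{a-1,1,n-a}$. So $M=U\,\diag(d_1,\dots,d_n)$ has the required form. Finally, put $m=n-a$. Each of the three fractions in \eqref{eq:Triple} telescopes, and \eqref{eq:Boundary} gives
$$
\prod_{b+c=m}T_{abc}=
\frac{\Delta_{a+1,m-1,0}}{\Delta_{a+1,0,m-1}}\cdot
\frac{\Delta_{a-1,m,1}}{\Delta_{a-1,1,m}}\cdot
\frac{\Delta_{a,0,m}\,\Delta_{a,1,m-1}}{\Delta_{a,m,0}\,\Delta_{a,m-1,1}}
=\pm\frac{d_{a+1}}{d_a}.\qedhere
$$
\end{proof}

\section{The invariants of a Hitchin representation}
\label{sect:Invariants}

\subsection{The lamination}

Give $S$ an auxiliary hyperbolic metric. The lamination $\lambda$ has $s\geq1$ closed leaves $c_1,\dots,c_s$ and $6(g-1)$ infinite leaves, and its complement consists of $4(g-1)$ ideal triangles. Each end of an infinite leaf, and each vertex of a triangle, spirals onto one of the $2s$ \emph{sides} of the closed leaves. Every side receives some of them, all spiraling in the same direction.

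As in \cite{BD1}, we orient the leaves arbitrarily, and we choose for each $i$ an arc $k_i$ transverse to $\lambda$, with end points outside $\lambda$, which crosses $c_i$ once and misses the other closed leaves. Let $\widetilde\lambda$ be the preimage of $\lambda$ in the universal cover $\widetilde S$. Fix lifts $\widetilde c_i$ and $\widetilde k_i$ that cross each other.

\subsection{The flag curve}

The following result is due to Labourie \cite{Lab} and, for the positivity, to Fock and Goncharov \cite{FoG}.

\begin{thm}[Labourie, Fock--Goncharov]
\label{thm:FlagCurve}
Let $\rho\in\mathcal H$. For every non-trivial $\gamma\in\pi_1(S)$, the eigenvalues $m_a$ of a matrix representing $\rho(\gamma)$ are real and can be indexed so that $|m_1|>\dots>|m_n|$. There is a unique continuous $\rho$--equivariant map $\F_\rho$ from $\partial_\infty\widetilde S$ to the space of flags such that:
\begin{enumerate}
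\item if $x$ is the attracting fixed point of $\gamma$, then $\F_\rho(x)^{(a)}$ is the sum of the eigenspaces of $\rho(\gamma)$ for $m_1,\dots,m_a$;
\item the flags at three distinct points form a generic triple, with positive triple ratios;
\item if $x,z,y,z'$ are distinct and occur in this cyclic order, the double ratios $D_a\bigl(\F_\rho(x),\F_\rho(y),\F_\rho(z),\F_\rho(z')\bigr)$ are positive.
\end{enumerate}
\end{thm}

We write $\ell_a^\rho(\gamma)=\log|m_a/m_{a+1}|>0$, and note that $\ell^\rho_a(\gamma^{-1})=\ell^\rho_{n-a}(\gamma)$. We also abbreviate $B\bigl(\F_\rho(x),\F_\rho(y),\F_\rho(z)\bigr)$ to $B^\rho(x,y,z)$, and do the same for $T_{abc}$ and $D_a$.

Every end point $x$ of a leaf of $\widetilde\lambda$ is an end point of a lift of a closed leaf, and is therefore the attracting fixed point of some $\gamma$. Since $\rho(\gamma)$ has simple eigenvalues, $\F_\rho(x)$ depends analytically on $\rho$. Here and below, analytic means real analytic.

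\subsection{Triangle and shear invariants}
\label{subsect:Invariants}

Let $T$ be a triangle of $S-\lambda$ with vertices $v,v',v''$ in clockwise order, and let $x,x',x''$ be the corresponding vertices of a lift of $T$. The \emph{triangle invariants} are $\tau^\rho_{abc}(T,v)=\log T^\rho_{abc}(x,x',x'')$. By \eqref{eq:Symmetry} they satisfy the \emph{Rotation Condition}
\begin{equation}
\label{eq:Rotation}
\tau_{abc}(T,v)=\tau_{bca}(T,v')=\tau_{cab}(T,v'').
\end{equation}

Let $h$ be an oriented infinite leaf, with a lift going from $y$ to $x$. Let $z$ and $z'$ be the third vertices of the triangles adjacent to this lift on the left and on the right. The \emph{shear invariants} of $h$ are $\sigma_a^\rho(h)=\log D_a^\rho(x,y,z,z')$. If $\bar h$ is $h$ with the opposite orientation, then
\begin{equation}
\label{eq:Reverse}
\sigma_a(\bar h)=\sigma_{n-a}(h).
\end{equation}

The shear invariants $\sigma_a^\rho(c_i)$ of a closed leaf are given by the same formula. Here $\widetilde c_i$ goes from $y$ to $x$, the left and right triangles are those containing the end points of $\widetilde k_i$, and $z$ and $z'$ are their vertices opposite the edges that face $\widetilde c_i$.

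All these invariants are analytic functions of $\rho$, unchanged by conjugation.

\subsection{A model for the Hitchin component}
\label{subsect:Model}

The action of $\PGL$ by conjugation identifies it with the group of automorphisms of the algebra $M_n(\R)$. This group is closed in the vector space $\mathrm{End}(M_n(\R))$, because every unital algebra endomorphism of $M_n(\R)$ is bijective. Evaluating on standard generators of $\pi_1(S)$, we thus view $\mathcal H$ as a closed subset of $\R^N=\mathrm{End}(M_n(\R))^{2g}$.

Let $x_*,y_*,z_*$ be the vertices of some triangle of $\widetilde S-\widetilde\lambda$, and put $\beta(\rho)=B^\rho(x_*,y_*,z_*)$. Then $\beta(A\rho A^{-1})=A\beta(\rho)$, so every $\rho\in\mathcal H$ has trivial centralizer. By \cite{Gol1}, the differential at $\rho$ of the product of commutators $\PSL^{2g}\to\PSL$ has rank equal to the codimension of the centralizer of $\rho$. Hence $\mathcal H$ is an analytic submanifold, of dimension $(2g-1)(n^2-1)$.

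Fix a value $B_*$ of $\beta$ and set
$$
X=\{\rho\in\mathcal H;\ \beta(\rho)=B_*\}.
$$
As $\mathcal H$ is connected, $\beta$ takes its values in the component $\PSL B_*$ of $\PGL$. By equivariance $\beta$ is a submersion, and $(A,\rho)\mapsto A\rho A^{-1}$ is an analytic diffeomorphism $\PSL\times X\to\mathcal H$. We therefore identify $\Hit(S)$ with $X$, which is a \emph{connected closed analytic submanifold of $\R^N$ of dimension $2(g-1)(n^2-1)$}. Closed means here closed as a subset.

\section{The relations and their independence}
\label{sect:Relations}

Let $V_0$ be the vector space of all families of real numbers $\tau_{abc}(T,v)$ and $\sigma_a(h)$, for the triangles and oriented infinite leaves of $\lambda$, that satisfy \eqref{eq:Rotation} and \eqref{eq:Reverse}. Closed leaves are left out for now. We have
\begin{equation}
\label{eq:Dimension}
\dim V_0=4(g-1)\tfrac{(n-1)(n-2)}2+6(g-1)(n-1)=2(g-1)(n^2-1).
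\end{equation}
The invariants of \S\ref{subsect:Invariants} define an analytic map $\Phi_0\colon X\to V_0$.

\subsection{Lengths of closed leaves}
\label{subsect:Lengths}

For a side $\kappa$ of a closed leaf $c_i$ and for $1\leq a\leq n-1$, consider the linear form on $V_0$
$$
\Sigma_a(\kappa)=\sum_{h}\sigma_a(h)+\sum_{(T,v)}\ \sum_{b+c=n-a}\tau_{abc}(T,v).
$$
Here $h$ ranges over the ends of infinite leaves that spiral onto $\kappa$, the leaf being oriented towards that end, and $(T,v)$ over the vertices of triangles that spiral onto $\kappa$. Let $\epsilon(\kappa)=1$ if $\kappa$ lies to the right when we travel along $c_i$ in the direction of this spiraling, and $\epsilon(\kappa)=-1$ otherwise. Set
$$
L_a(\kappa)=
\begin{cases}
\epsilon(\kappa)\,\Sigma_a(\kappa)&\text{if the spiraling follows the orientation of $c_i$,}\\
\epsilon(\kappa)\,\Sigma_{n-a}(\kappa)&\text{otherwise.}
\end{cases}
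$$
For the two sides of $c_i$, these are the forms $L_a^\Left(c_i)$ and $L_a^\Right(c_i)$ of \cite{BD1}.

Identify $\widetilde S$ with the upper half-plane, preserving orientation, so that $\widetilde c_i$ is the imaginary axis and the spiraling on the side $\kappa$ is towards $x=\infty$. The leaves of $\widetilde\lambda$ that end at $x$ on this side are vertical lines, issued from an increasing sequence of real numbers $(x_l)_{l\in\Z}$. One generator $\delta$ of the stabilizer of $\widetilde c_i$ satisfies $\delta x_l=x_{l+k}$, where $k\geq 1$ is the number of ends of leaves spiraling onto $\kappa$. Put $B_l^\rho=B^\rho(x,x_l,x_{l+1})$.

\begin{prop}
\label{prop:Length}
For $\rho\in X$, the element $M=(B_0^\rho)^{-1}\rho(\delta)B_0^\rho$ is upper triangular. At the point $\Phi_0(\rho)$,
$$
\Sigma_a(\kappa)=r_a(M)\quad\text{and}\quad L_a(\kappa)=\ell_a^\rho(c_i).
$$
\end{prop}

\begin{proof}
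By equivariance, $M=(B_0^\rho)^{-1}B_k^\rho$. Go from $B^\rho_{l-1}$ to $B^\rho_l$ in two steps,
$$
B^\rho(x,x_{l-1},x_l)\ \longrightarrow\ B^\rho(x,x_l,x_{l-1})\ \longrightarrow\ B^\rho(x,x_l,x_{l+1}).
$$
The points $x,x_l,x_{l-1}$ are the clockwise vertices of a triangle $T$. By Lemma~\ref{lem:Triangle}, the first step is upper triangular with $r_a=\sum_{b+c=n-a}\tau^\rho_{abc}(T,x)$. The leaf $h$ from $x_l$ to $x$ has $x_{l-1}$ on its left and $x_{l+1}$ on its right. By \eqref{eq:Diagonal}, the second step is diagonal with $r_a=\sigma^\rho_a(h)$. Summing over $l=1,\dots,k$ gives $r_a(M)=\Sigma_a(\kappa)$.

The $x_l$ have the sign of $\epsilon=\epsilon(\kappa)$, so $x$ is the attracting fixed point of $\delta^\epsilon$. By Theorem~\ref{thm:FlagCurve}(1), the diagonal entries of $M^\epsilon$ decrease in absolute value, whence $\epsilon\,r_a(M)=\ell_a^\rho(\delta^\epsilon)$. Since $\delta^\epsilon$ represents $c_i$ oriented in the direction of the spiraling, the second formula follows.
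\end{proof}

\subsection{The polytope}

Let $\mathcal P_0\subset V_0$ be defined by the \emph{Closed Leaf Equalities and Inequalities}
$$
L_a^\Left(c_i)=L_a^\Right(c_i)>0,\qquad 1\leq i\leq s,\quad 1\leq a\leq n-1.
$$
Proposition~\ref{prop:Length} shows that $\Phi_0(X)\subset\mathcal P_0$. There is no condition on the shear invariants of closed leaves, so the set and the map of Theorem~\ref{thm:Main} are
$$
\mathcal P=\mathcal P_0\times\R^{s(n-1)},\qquad
\Phi(\rho)=\bigl(\Phi_0(\rho),(\sigma_a^\rho(c_i))_{a,i}\bigr).
$$

\begin{lem}
\label{lem:Independent}
The $2s(n-1)$ forms $\Sigma_a(\kappa)$ are linearly independent. Consequently, $\mathcal P$ is the interior of a convex polytope of dimension $2(g-1)(n^2-1)$.
\end{lem}

\begin{proof}
Suppose that $\sum_{\kappa,a}y_a(\kappa)\Sigma_a(\kappa)=0$. Take a triangle $T$, and let $y,y',y''\in\R^{n-1}$ be the coefficient vectors of the sides onto which its clockwise vertices $v,v',v''$ spiral. The coefficients of the shear coordinates of the three edges of $T$ must vanish, so
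$$
y_a+y'_{n-a}=y'_a+y''_{n-a}=y''_a+y_{n-a}=0
$$
for all $a$. This forces $y=y'=y''$ and $y_{n-a}=-y_a$. The coefficient of $\tau_{abc}(T,v)$ is then $y_a+y_b+y_c=y_a+y_b-y_{a+b}$, and it vanishes too. Hence $y_a=ay_1$ for all $a$. But $(n-1)y_1=y_{n-1}=-y_1$, so $y=0$. Every side receives a vertex of some triangle, which proves the first statement.

The $s(n-1)$ Closed Leaf Equalities are therefore independent. By \eqref{eq:Dimension}, they define a subspace of dimension $2(g-1)(n^2-1)$ in $V_0\times\R^{s(n-1)}$. The set $\mathcal P$ is cut out of this subspace by finitely many strict linear inequalities, and is non-empty since it contains $\Phi(X)$.
\end{proof}

\section{Proof of the parametrization}
\label{sect:Proof}

\subsection{Left inverses}

The next lemma takes the place of the construction of representations.

\begin{lem}
\label{lem:Criterion}
Let $X$ be a non-empty closed analytic submanifold of $\R^N$, and $Y$ a connected analytic manifold of the same dimension. Let $\Theta\colon X\to Y$ and $\Psi\colon Y\to\R^N$ be analytic maps with $\Psi(\Theta(x))=x$ for all $x\in X$. Then $\Theta$ is an analytic diffeomorphism onto $Y$.
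\end{lem}

\begin{proof}
The map $\Theta$ and its differential are injective. As the dimensions agree, $\Theta$ is an analytic diffeomorphism onto an open subset of $Y$. If $\Theta(x_j)\to y$, then $x_j=\Psi(\Theta(x_j))\to\Psi(y)$. This limit is in $X$, and its image under $\Theta$ is $y$. So $\Theta(X)$ is also closed, and is equal to $Y$.
\end{proof}

\subsection{Recovering a representation from its invariants}

Let $\A_0$ be the ring of functions on $X$ of the form $f\circ\Phi_0$, with $f$ analytic on all of $\mathcal P_0$. If $f$ has no zero on $\mathcal P_0$, then $f\circ\Phi_0$ is a unit of $\A_0$. This applies to the exponentials of the triangle invariants and of the shear invariants of infinite leaves.

A \emph{frame} is an analytic map $\rho\mapsto B^\rho$ from $X$ to $\PGL$. The \emph{frames of a triangle} of $\widetilde S-\widetilde\lambda$ are the six frames $B(x,y,z)$ given by the orderings of its vertices. For a ring $\A$ of functions on $X$, two frames $B$, $B'$ are \emph{$\A$--equivalent} if $B^{-1}B'$ is represented by a matrix in $\GL(\A)$. This is an equivalence relation. It is preserved by the action $(\gamma B)^\rho=\rho(\gamma)B^\rho$ of $\pi_1(S)$, and $\gamma B(x,y,z)=B(\gamma x,\gamma y,\gamma z)$.

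Cut $\widetilde S$ along the lifts of the closed leaves, and call the resulting components \emph{regions}.

\begin{lem}
\label{lem:Region}
The frames of the triangles contained in a given region are all $\A_0$--equivalent.
\end{lem}

\begin{proof}
Exchanging the first two vertices of a triangle reverses the basis. Exchanging the last two multiplies it by a matrix of $\GL(\A_0)$, by Lemma~\ref{lem:Triangle} and \eqref{eq:Symmetry}. So the six frames of a triangle are equivalent. By \eqref{eq:Diagonal}, so are those of two triangles with a common edge. Finally, a geodesic arc joining two triangles of a region crosses only finitely many leaves, because the infinite leaves accumulate only on the closed ones.
\end{proof}

The Closed Leaf Inequalities enter in the next step.

\begin{lem}
\label{lem:Eigenframe}
Let $\widetilde c_i$ go from $x^-$ to $x^+$, and let $R$ be one of the two regions adjacent to it. There is a frame $C$, $\A_0$--equivalent to the frames of the triangles of $R$, whose $a$--th vector spans $\F_\rho(x^+)^{(a)}\cap\F_\rho(x^-)^{(n-a+1)}$ for all $a$ and $\rho$.
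\end{lem}

\begin{proof}
Use the notation of Proposition~\ref{prop:Length} for the side $\kappa$ that faces $R$. By Lemma~\ref{lem:Region}, the element $B_0^{-1}\rho(\delta)B_0=B_0^{-1}B_k$ is represented by a matrix $M\in\GL(\A_0)$. This matrix is upper triangular, so its diagonal entries are units. For $a<b$, Proposition~\ref{prop:Length} gives
$$
M_{aa}^2-M_{bb}^2=M_{bb}^2\,\bigl(e^{2(\Sigma_a(\kappa)+\dots+\Sigma_{b-1}(\kappa))}-1\bigr).
$$
At every point of $\mathcal P_0$, the $\Sigma_j(\kappa)$ are non-zero and all have the sign of $\epsilon(\kappa)$. The right-hand side is therefore a unit of $\A_0$, and so is its factor $M_{aa}-M_{bb}$.

We can now diagonalize $M$ over $\A_0$. Define an upper triangular matrix $Q$ by $Q_{bb}=1$ and, for $a=b-1,\dots,1$,
$$
Q_{ab}=(M_{bb}-M_{aa})^{-1}\sum_{a<j\leq b}M_{aj}Q_{jb}.
$$
Then $Q\in\GL(\A_0)$, and $Q^{-1}MQ$ is diagonal. The frame $B_0Q$ consists of eigenvectors of $\rho(\delta)$, and the first $a$ of them span $\F_\rho(x)^{(a)}$. By Theorem~\ref{thm:FlagCurve}(1), we can take $C=B_0Q$ if $x=x^+$, and the same frame in reverse order if $x=x^-$.
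\end{proof}

Choose such frames $C_i^\Left$ and $C_i^\Right$ for the two regions adjacent to $\widetilde c_i$. Their vectors span the same lines, so
\begin{equation}
\label{eq:Twist}
(C_i^\Left)^{-1}C_i^\Right=\diag(t_1,\dots,t_n)
\end{equation}
for nowhere vanishing analytic functions $t_a$ on $X$, normalized by $t_n=1$. Define the \emph{twist parameters} $\theta_a(c_i)=\log|t_a/t_{a+1}|$. We first prove the theorem with these in place of the $\sigma_a(c_i)$.

\begin{prop}
\label{prop:Twist}
The map $\Theta=\bigl(\Phi_0,(\theta_a(c_i))_{a,i}\bigr)\colon X\to\mathcal P$ is an analytic diffeomorphism.
\end{prop}

\begin{proof}
Let $\A\supset\A_0$ be the ring of functions $f\circ\Theta$ with $f$ analytic on $\mathcal P$. Since $X$ is connected, each ratio $t_a/t_{a+1}=\pm e^{\theta_a(c_i)}$ has constant sign, and is a unit of $\A$. So $C_i^\Left$ and $C_i^\Right$ are $\A$--equivalent. By Lemma~\ref{lem:Eigenframe}, the frames of the triangles in the two regions adjacent to $\widetilde c_i$ are $\A$--equivalent. Translating by $\pi_1(S)$, we get the same conclusion for any two adjacent regions. Any two regions are joined by a finite chain of adjacent ones, so the frames of all triangles are $\A$--equivalent.

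Apply this to $B(x_*,y_*,z_*)$, which is the constant $B_*$ on $X$, and to its translate $\rho(\gamma)B_*$. We find that, for every $\gamma\in\pi_1(S)$, the function $\rho\mapsto\rho(\gamma)$ is represented by a matrix in $\GL(\A)$. The coefficients of its action by conjugation on $M_n(\R)$ then belong to $\A$. In other words, each coordinate function of $X\subset\R^N$ has the form $f_j\circ\Theta$, with $f_j$ analytic on $\mathcal P$.

The set $\mathcal P$ is convex, and has the same dimension as $X$ by Lemma~\ref{lem:Independent}. Lemma~\ref{lem:Criterion} therefore applies with $\Psi=(f_1,\dots,f_N)$.
\end{proof}

\subsection{From twist parameters to shear invariants}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
The statement about $\mathcal P$ is in Lemma~\ref{lem:Independent}. It remains to compare $\Phi$ with $\Theta$.

Let $z$ and $z'$ be the points used to define $\sigma_a(c_i)$. Since $k_i$ meets the closed leaves only once, $z$ is a vertex of a triangle in the region adjacent to $\widetilde c_i$ on the left. The line $\F_\rho(z)^{(1)}$ is spanned by the first vector of a frame of this triangle. By Lemma~\ref{lem:Eigenframe}, it has a generator whose coordinates $w_a$ in $C_i^\Left$ belong to $\A_0$. Likewise, $\F_\rho(z')^{(1)}$ has a generator whose coordinates $w'_a$ in $C_i^\Right$ belong to $\A_0$. By \eqref{eq:Twist}, the latter line has coordinates $t_aw'_a$ in $C_i^\Left$, and \eqref{eq:Double} gives
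$$
\sigma_a(c_i)=\theta_a(c_i)+\log\left|\frac{w_{a+1}\,w'_a}{w_a\,w'_{a+1}}\right|.
$$

The functions $w_a$ and $w'_a$ have no zero on $X$, by Theorem~\ref{thm:FlagCurve}(2). They are pulled back from analytic functions on $\mathcal P_0$, and these have no zero either, because $\Phi_0\colon X\to\mathcal P_0$ is surjective by Proposition~\ref{prop:Twist}. Hence there is an analytic map $f\colon\mathcal P_0\to\R^{s(n-1)}$ such that $\Phi$ is the composition of $\Theta$ with
$$
(p,\theta)\longmapsto\bigl(p,\theta+f(p)\bigr).
$$
This last map is an analytic diffeomorphism of $\mathcal P=\mathcal P_0\times\R^{s(n-1)}$. Therefore $\Phi\colon\Hit(S)\to\mathcal P$ is an analytic diffeomorphism.
\end{proof}

\end{document}
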